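\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\large{A Short Proof of a Criterion for Absolutely Continuous Spectrum\\ for Parabolic Flows/Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Simonelli's abstract criterion for absolutely continuous spectrum. The averaging and bootstrap arguments of the original proof are replaced by one commutator identity and a Neumann series, and one of the three conditions of the criterion turns out to be unnecessary. Bounded commutators are understood in the usual sense, as the original proof requires; an appendix shows that the criterion is false if they are tested only on coboundaries. We recover the absolute continuity results for time-changes of unipotent flows and for skew products on tori.
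\end{abstract}

\section{Introduction}

\subsection{Motivation}

\noindent Many parabolic systems mix because they shear short transversal curves. Marcus \cite{marcus} used this mechanism for time-changes of horocycle flows. Forni and Ulcigrai \cite{FU} made it quantitative by a bootstrap argument, and showed that these flows have absolutely continuous spectrum. Simonelli \cite[Theorem 1]{S} turned their method into a criterion for a general unitary group $e^{tU}$. In it the shear is measured by the operator $H(t)=e^{-tU}[X,e^{tU}]$, where $X$ is an auxiliary operator, and $H(t)/t^{\beta}$ is assumed to have a limit $H$.

Related commutator methods work under different assumptions. Tiedra de Aldecoa \cite{T} treats uniquely ergodic systems by Mourre theory. Richard and Tiedra de Aldecoa \cite{RT1,RT2} bound correlations directly, but their estimate contains the error $\Vert Hg-t^{-\beta}H(t)g\Vert$, which must be square integrable to give absolute continuity. The criterion of \cite{S} requires no rate of convergence, and it is the bootstrap that makes this possible. The purpose of this note is to show that the bootstrap can be avoided.

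\subsection{Statement of results}

\noindent Theorem \ref{main} is the criterion of \cite{S} with several hypotheses removed. We write $H(t)=t^{\beta}A_tH$. Since $H$ commutes with the group, the definition of $H(t)$ gives an exact formula for $A_te^{-tU}Hg$, and we solve it by inverting $A_t$. There is no averaging along $e^{sX}$ and no small parameter. The operator $A_t$ is never moved past $e^{tU}$, which is why condition $(iii)$ of \cite{S} disappears.

The ingredients have precedents. Dividing by the shear before integrating by parts is the method of non-stationary phase; see \cite{ILR} for skew products and \cite{R} for time-changes. Georgescu, Larenas and Soffer \cite[Section 4]{GLS} invert a commutator in an abstract setting, in the case where it commutes with the group. The identity we start from and the commutation of $H$ with the group appear, for bounded commutators, in \cite[Theorem 2.1 and Proposition 2.3]{RT2}. The fact that inversion preserves bounded commutators is standard \cite[Section 5.1]{ABG}, and we prove the case we need.

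The statement in \cite{S} leaves a question of domains open, which we discuss in Remark \ref{domain}. The proof of the criterion is complete in Section 2. Sections 3 and 4 contain applications, and the Appendix serves only to justify Remark \ref{domain}.

\section{Abstract conditions}

\subsection{Preliminary assumptions}

\noindent Let $X$ be a closed operator on a Hilbert space $\mathcal H$, and let $D\subset Dom(X)$ be a dense subspace of $\mathcal H$. Let $V_t=e^{tU}$ be a strongly continuous unitary group with $V_t(D)\subset D$ for all $t\in\mathbb R$. On $D$ we define
\[
H(t)=e^{-tU}[X,e^{tU}]=V_{-t}XV_t-X .
\]
We assume that, for some $\beta>\frac12$, the limit
\[
Hu=\lim_{t\to\infty}\frac{H(t)}{t^{\beta}}u
\]
exists for every $u\in D$, and we put $Ran(H)=H(D)$.

For a bounded operator $A$, the statement $\Vert[X,A]\Vert_{op}\le C$ has its usual meaning \cite{ABG}: $A$ maps $Dom(X)$ into itself, and $\Vert XAv-AXv\Vert\le C\Vert v\Vert$ for $v\in Dom(X)$. Since $X$ is closed, it suffices to check this for $v$ in a core of $X$.

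\begin{theorem}\label{main}
Suppose that for all large $t$ there is a bounded operator $A_t$ with $H(t)=t^{\beta}A_tH$ on $D$, and that
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\Vert I-A_t\Vert_{op}<1$,
\item[(ii)] $\Vert[X,A_t]\Vert_{op}$ is bounded uniformly in $t$.
\end{itemize}
Then the spectral measure $\mu_f$ of $U$ is absolutely continuous for every $f\in\overline{Ran(H)}$.
\end{theorem}

\begin{remark}
In \cite{S}, $Ran(H)$ is dense and $A_t$ is the continuous extension of $t^{-\beta}H(t)H^{-1}$. It is also assumed there that $X$ generates a group, that $X$ and $H$ preserve $D$, that correlations satisfy an inequality involving two operators $B_1,B_2$, and that (iii) $[H(t),H]H^{-1}$ is uniformly bounded. We use none of these further assumptions.
\end{remark}

\begin{remark}\label{domain}
In \cite{S} the commutator in (ii) is written on $Ran(H)$ and extended by continuity. The proof there treats such extensions as commutators in the sense above, since it differentiates a family of conjugates by $e^{sX}$ on all of $\mathcal H$ (see Remark \ref{reverse}). Some convention of this kind is unavoidable. If (ii) is tested only on $Ran(H)$ and nothing more is assumed about domains, then the criterion is false, even with all the other hypotheses of \cite{S}; see Proposition \ref{example}.
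\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\noindent I. \emph{$H$ commutes with the group.} On $D$ we have
\[
H(t+s)=V_{-s}H(t)V_s+H(s).
\]
Dividing by $t^{\beta}$ and letting $t\to\infty$ gives $V_sH=HV_s$ on $D$.

\medskip
\noindent II. \emph{Decay of correlations.} Choose $q<1$ and $C$ such that $\Vert I-A_t\Vert_{op}\le q$ and $\Vert[X,A_t]\Vert_{op}\le C$ for large $t$. Then $\Vert A_t^{-1}\Vert_{op}\le k=(1-q)^{-1}$. Let $f=Hg$ with $g\in D$, and put $w=V_{-t}g$. By I,
\begin{equation}\label{identity}
t^{\beta}A_tV_{-t}f=H(t)w=V_{-t}Xg-Xw .
\end{equation}
Let $R=I-A_t$ and $y=A_t^{-1}w=\sum_{n\ge0}R^nw$. The Leibniz rule gives
\[
\Vert XR^nw\Vert\le q^n\Vert Xw\Vert+nq^{n-1}C\Vert w\Vert .
\]
This is summable and $X$ is closed, so $y\in Dom(X)$. Substituting $Xw=A_tXy+[X,A_t]y$ in \eqref{identity}, we obtain
\[
\boxed{\,t^{\beta}V_{-t}f=-Xy+A_t^{-1}\big(V_{-t}Xg-[X,A_t]y\big).}
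\]
Since $\Vert y\Vert\le k\Vert g\Vert$, it follows that for every $v\in Dom(X^*)$,
\begin{equation}\label{decay}
|\langle V_{-t}f,v\rangle|\le\frac{k}{t^{\beta}}\Big(\Vert g\Vert\,\Vert X^*v\Vert+\big(\Vert Xg\Vert+Ck\Vert g\Vert\big)\Vert v\Vert\Big).
\end{equation}

\noindent III. \emph{Absolute continuity.} Write $V_t=\int e^{it\xi}\,dE(\xi)$, and let $\nu$ be the image of the measure $\langle E(\cdot)f,v\rangle$ on $\mathbb R/2\pi\mathbb Z$. By \eqref{decay}, the Fourier coefficients $\hat\nu(n)=\langle V_{-n}f,v\rangle$, $n\ge0$, are square summable. Thus $\nu$ is the sum of an $L^2$ density and a measure whose Fourier coefficients vanish for all $n\ge0$. Every such measure is absolutely continuous, by the theorem of F.~and M.~Riesz \cite[Theorem 17.13]{Rudin}. Hence $\langle E(N+2\pi\mathbb Z)f,v\rangle=0$ for every Borel null set $N$. Since $X$ is closed, $Dom(X^*)$ is dense, and so $E(N)f=0$. This holds for all $f\in Ran(H)$, and therefore on $\overline{Ran(H)}$.
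\end{proof}

\begin{remark}
With $t$ and $s$ restricted to integers, the same proof applies to the powers of a unitary operator. If $Ran(H)\subset Dom(X^*)$, as in the applications below, one can take $v=f$ in \eqref{decay} and replace III by Plancherel's theorem.
\end{remark}

\begin{remark}\label{reverse}
The proof in \cite{S} uses (ii) and (iii) to bound the derivative of $s\mapsto e^{sX}A_t'e^{-sX}$ on $\mathcal H$, where $A_t'=V_tA_tV_{-t}$. This amounts to a uniform bound on $\Vert[X,A_t']\Vert_{op}$. Our proof also works if that bound is assumed in place of (ii). Indeed, by I we have $H(-t)=-V_tH(t)V_{-t}=t^{\beta}A_t'(-H)$, so II and III apply to $V_{-t}$, $-H$ and $A_t'$.
\end{remark}

\section{Applications to flows}

\noindent Let $M=\Gamma\backslash G$ be a finite volume quotient of a semisimple Lie group, and let $U,X$ be elements of the Lie algebra with $[X,U]=U$. Let $\alpha>0$ be a smooth function of mean $1$ such that $\alpha$, $1/\alpha$, $X\alpha$ and $X^2\alpha$ are bounded. The flow $\phi_t$ of $U_\alpha=U/\alpha$ preserves $vol_\alpha=\alpha\,vol$. The following result is from \cite{S}; for horocycle flows see \cite{FU,T}.

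\begin{corollary}
The flow $\phi_t$ has absolutely continuous spectrum on $L^2_0(M,vol_\alpha)$ in each of the following cases:

\noindent\textbf{a.} it is ergodic and $\Vert X\alpha/\alpha\Vert_\infty<1$;

\noindent\textbf{b.} it is uniquely ergodic and $M$ is compact.
\end{corollary}

\begin{proof}
Take $\mathcal H=L^2(M,vol_\alpha)$, $D=C_c^\infty(M)$ and $V_tf=f\circ\phi_t$, and close $X$ from $D$. We have $[X,U_\alpha]=bU_\alpha$, where $b=1-X\alpha/\alpha$ has mean $1$ for $vol_\alpha$. Integrating in $t$ gives
\[
H(t)=c_tU_\alpha,\qquad c_t=\int_0^tb\circ\phi_{-\tau}\,d\tau .
\]
By ergodicity we may take $\beta=1$, $H=U_\alpha$ and $A_t=c_t/t$. Since $D$ is a core for $U_\alpha$, ergodicity also gives $\overline{Ran(H)}=L^2_0(M,vol_\alpha)$.

\noindent $(i)$ In case \textbf{a}, $\Vert 1-c_t/t\Vert_\infty\le\Vert X\alpha/\alpha\Vert_\infty<1$. In case \textbf{b}, $c_t/t\to1$ uniformly.

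\noindent $(ii)$ The formula for $H(\tau)$ gives $X(b\circ\phi_{-\tau})=(Xb)\circ\phi_{-\tau}+c_\tau\,\partial_\tau(b\circ\phi_{-\tau})$. Integrating by parts in $\tau$,
\[
Xc_t=c_t\,(b\circ\phi_{-t})+\int_0^t(Xb-b^2)\circ\phi_{-\tau}\,d\tau .
\]
So on the core $D$, $[X,A_t]$ is multiplication by a function bounded by $2\Vert b\Vert_\infty^2+\Vert Xb\Vert_\infty$.
\end{proof}

\section{Applications to maps}

\noindent Let $T$ be a volume preserving, uniquely ergodic $C^1$ diffeomorphism of $\mathbb T^d$ which commutes with the flow of a constant vector field $X$. Let $\varphi:\mathbb T^d\to S^1$ be of class $C^2$, and put $b=X\varphi/\varphi$ and $W\psi=\varphi\cdot(\psi\circ T)$. Operators of this form arise from skew products over translations of tori and from Furstenberg transformations \cite{ILR,T,S}.

\begin{corollary}
If $\int b\ne0$, then $W$ has absolutely continuous spectrum on $L^2(\mathbb T^d)$.
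\end{corollary}

\begin{proof}
On the core $D=C^1(\mathbb T^d)$ we have $[X,W]=bW$, so $H(n)=\sum_{l=1}^nb\circ T^{-l}$. Take $\beta=1$, $H=\int b$ and $A_n=H(n)/(nH)$. Unique ergodicity gives $A_n\to1$ uniformly. Since $X$ commutes with $T$, $\Vert[X,A_n]\Vert_{op}\le\Vert Xb\Vert_\infty/|H|$.
\end{proof}

\appendix
\section{The commutator in condition $(ii)$}

\noindent It is known that commutator identities can be misleading on a dense subspace which is not a core \cite{GG}. The next example shows that this happens here. It combines a signed measure with vanishing moments, in the manner of Stieltjes, with the classical realization of Riesz products as spectral measures over an odometer \cite{L}.

\begin{proposition}\label{example}
There is a system satisfying the preliminary assumptions with $\beta=1$ such that:
\begin{itemize}
\item $X$ is skew-adjoint, $X$ and $H$ preserve $D$, and $H$ is injective with dense range;
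\item $H(t)=tA_tH$, where $\sup_{t>0}\Vert A_t\Vert_{op}<\infty$ and $\Vert I-A_t\Vert_{op}\to0$;
\item $X$ preserves $Ran(H)$, $[X,A_t]=0$ on $Ran(H)$, and $[H(t),H]=0$ on $D$;
\item some unit vector has a singular spectral measure.
\end{itemize}
\end{proposition}

\noindent Since $X$ is skew-adjoint, the correlation inequality of \cite{S} holds with $B_1=B_2=I$. The subspace $D$ is not claimed to be a core for $X$, a property which \cite{S} neither states nor uses. We do not know whether adding it would make it sufficient to test $(ii)$ on $Ran(H)$.

\begin{proof}
\noindent I. \emph{A probability space.} For $j\ge1$ let $r_j\to\infty$ be positive integers, to be chosen below. Put $\gamma_j=e^{1/r_j^2}$ and
\[
P_j(z)=\prod_{l=1}^{r_j}(1-\gamma_j^{-l}z),\qquad Q_j(z)=\prod_{l>r_j}(1-4^{-jl}z).
\]
Let $(m_j,n_j)$ be a random pair of nonnegative integers with generating function
\[
\mathbb E[z^{m_j}\zeta^{n_j}]=\frac{P_j(-z)Q_j(-\zeta)}{P_j(-1)Q_j(-1)} .
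\]
Put $\kappa_j=\gamma_j^{m_j}\in[1,e^{1/r_j}]$, $x_j=4^{jn_j}$ and $\epsilon_j=(-1)^{m_j+n_j}$. For integers $1\le a\le b$, either $a\le r_j$ or $b>r_j$, so
\begin{equation}\label{moments}
\mathbb E[\epsilon_j\kappa_j^ax_j^b]=\frac{P_j(\gamma_j^a)Q_j(4^{jb})}{P_j(-1)Q_j(-1)}=0 .
\end{equation}
Given $(m_j,n_j)$, let the angle $\theta_j$ have density $\frac1{2\pi}(1+\frac12\epsilon_j\operatorname{sgn}\cos\theta)$. Since $Q_j(1)/Q_j(-1)\ge\frac12$,
\[
\lambda_j:=\mathbb E\,e^{\pm i\theta_j}=\frac{\mathbb E\,\epsilon_j}{\pi}\ge\frac{P_j(1)}{2\pi P_j(-1)}>0 .
\]
This lower bound depends only on $r_j$, so we can let $r_j\to\infty$ so slowly that $\sum\lambda_j^2=\infty$.

Let $\Xi$ be the product probability space on which the triples $(m_j,n_j,\theta_j)$ are independent. The moment $\mathbb E\,x_j^b=Q_j(-4^{jb})/Q_j(-1)$ is finite, and it is at most $\exp(1/(4^j-1))$ once $r_j\ge b$. Hence $h=\prod_jx_j\ge1$ has finite moments of all orders, and $h_p=\prod_{j>p}x_j\to1$ in $L^2(\Xi)$.

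\medskip
\noindent II. \emph{Test functions.} Let $\mathcal F\subset L^2(\Xi)$ be spanned by the functions $h^b\prod_{j\le p}v_j$, with integers $b,p\ge0$, where each $v_j$ is of one of two types:
\begin{itemize}
\item[(1)] $g(\theta_j)\kappa_j^a$, with $g$ smooth and $a\in\{0,\dots,b\}$;
\item[(2)] $g(\theta_j)w(m_j,n_j)$, with $g$ smooth and zero near $\pm\pi/2$, and $w$ finitely supported.
\end{itemize}
This space is preserved by $h$, $h\kappa_j$, $e^{\pm i\theta_j}$ and $\partial_j=\partial/\partial\theta_j$. Products of type (2) show that the closure of $h\mathcal F$ contains $h_pF$ for every $L^2$ function $F$ of the first $p$ triples. Thus $h\mathcal F$ is dense.

The operator $h\kappa_j\partial_j$ is skew-symmetric on $\mathcal F$. Indeed, for two spanning functions $v,v'$, the expectation $\mathbb E[h\kappa_j\partial_j(v\overline{v'})]$ is a product over the triples. For smooth $G$, the conditional expectation of $\partial_jG(\theta_j)$ given $(m_j,n_j)$ is $\frac{\epsilon_j}{2\pi}(G(\frac\pi2)-G(-\frac\pi2))$. So the $j$th factor vanishes if $v_j$ or $v_j'$ is of type (2). Otherwise it is a multiple of $\mathbb E[\epsilon_j\kappa_j^{a+a'+1}x_j^{b+b'+1}]$, which vanishes by \eqref{moments}.

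\medskip
\noindent III. \emph{The group.} Let $\Omega$ be the set of $0$--$1$ sequences which are not eventually constant, with the fair coin measure. Let $S$ be the odometer (addition of $1$ with carry), and let $J=J(\omega)\ge1$ be the position of the first $0$ in $\omega$. For a sequence $(c_j)$ put
\[
\Delta(c_j)=\sum_jc_j\big((S\omega)_j-\omega_j\big)=c_J-\sum_{j<J}c_j .
\]
The roof function $\rho(\omega)=\Delta(4^j)$ is an integer between $\frac23\,4^J$ and $4^J$. Let $Y=\{(s,\omega):0\le s<\rho(\omega)\}$ and $\mathcal H=L^2(Y\times\Xi)$. Suppressing the variable in $\Xi$, extend each $F\in\mathcal H$ to all $s\in\mathbb R$ by
\begin{equation}\label{twist}
F(s+\rho(\omega),\omega)=e^{i\Delta(\theta_j)}F(s,S\omega).
\end{equation}
Then $V_tF(s,\omega)=F(s+t,\omega)$ is a strongly continuous unitary group.

Define $K=\Delta(4^j\kappa_j)/\rho$ on $Y\times\Xi$, and extend it by $K(s+\rho(\omega),\omega)=K(s,S\omega)$. Put
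\[
\tau(s,\omega)=\int_0^sK(\sigma,\omega)\,d\sigma,\qquad A_t(s,\omega)=\frac{\tau(s,\omega)-\tau(s-t,\omega)}{t}.
\]
For each $(s,\omega)$, these are finite real linear combinations of the $\kappa_j$. Since $\kappa_j\to1$ uniformly, $K$ is bounded and $K\to1$ uniformly as $J\to\infty$.

Among any $2^n$ consecutive columns of $Y$ along an orbit, one has $J>n$ and hence height greater than $4^n$. So an orbit segment of length $t\ge1$ meets $O(\sqrt t)$ columns. For fixed $J_0$ it therefore spends time $O(\sqrt t)$ in columns with $J\le J_0$. It follows that $A_t$ is uniformly bounded and $\Vert A_t-1\Vert_\infty\to0$.

\medskip
\noindent IV. \emph{The operator $X$.} For functions with $F(s,\omega)\in\mathcal F$ almost everywhere, put
\[
XF=h\Big(\sum_j4^j\kappa_j\partial_jF-i\tau F\Big).
\]
The sum is finite at each $(s,\omega)$, and $XF$ again takes values in $\mathcal F$. This formula respects \eqref{twist}, because $\tau(s+\rho(\omega),\omega)=\tau(s,S\omega)+\Delta(4^j\kappa_j)$. Only $\tau$ depends on $s$, so
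\[
V_{-t}XV_t-X=ithA_t .
\]
The operators $X$, $h$ and $hA_t$ commute, since $h$ and $A_t$ do not depend on the angles.

Let $D$ consist of the $\mathcal F$-valued functions $F$ with $h^aX^bF\in\mathcal H$ for all $a,b\ge0$. It is preserved by $X$ and $h$, and also by $V_t$, since
\[
h^aX^bV_tF=V_th^a(X+ithA_t)^bF .
\]
It contains $1_B\otimes v$ whenever $v\in\mathcal F$ and $J$ is bounded on the measurable set $B\subset Y$. Thus $hD$ and $D$ are dense. We have $H=ih$ and $H(t)=tA_tH$, and the commutation relations in the proposition follow.

By II, $X$ is skew-symmetric on $D$. The symmetric operator $iX$ commutes with the conjugation which replaces every $\theta_j$ by $-\theta_j$ and takes complex conjugates. By von Neumann's theorem \cite[Theorem X.3]{RS}, a symmetric operator commuting with a conjugation has a self-adjoint extension. We replace $X$ by the resulting skew-adjoint extension.

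\medskip
\noindent V. \emph{A singular measure.} Let $u$ be the indicator function of $\{0\le s<1\}$ in $Y\times\Xi$. The $S$-orbit of $\omega$ consists of the $0$--$1$ sequences $\omega+\eta$, with $\eta\in\{0,\pm1\}^{\mathbb N}$ finitely supported. By \eqref{twist}, for $0\le s<1$ and $n\in\mathbb Z$, the value $u(s+n,\omega)$ is $\exp(i\sum\eta_j\theta_j)$ if $n=\sum\eta_j4^j$ for such an $\eta$, and is $0$ otherwise. An integer has at most one such expansion, and each nonzero $\eta_j$ prescribes one digit of $\omega$. Therefore
\[
\langle V_nu,u\rangle=\prod_{\eta_j\ne0}\frac{\lambda_j}{2}\qquad\text{if } n=\sum\eta_j4^j,
\]
and $\langle V_nu,u\rangle=0$ for all other $n$. So the image of $\mu_u$ on $\mathbb R/2\pi\mathbb Z$ is the Riesz product $\prod_j(1+\lambda_j\cos4^j\xi)$. By Zygmund's theorem \cite[Chapter V, \S7]{Z}, such a product with $|\lambda_j|\le1$ and $\sum\lambda_j^2=\infty$ is singular. Hence $\mu_u$ is singular.
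\end{proof}

\end{document}
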